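# Coherent steering of monitored quantum dynamics to exact trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeating a trajectory of a monitored circuit by postselection takes a number of runs exponential in the spacetime volume. Pöyhönen *et al.* proposed to avoid this cost in $U(1)$ circuits by resetting measured qubits to their target values and recording the charge fluctuations of the resulting mixture. We prove that this estimate fails in large systems. We replace it by a quantum walk that prepares the target state itself, to any accuracy and without simulating the gates classically. For $L$ qubits, depth $T$ and any measurement rate $p$, the overhead per copy is $O(LT(2-p)^{L/2}/\epsilon)$, so the depth leaves the exponent. For general circuits the dependence on $L$ is $2^{L/2}$, which is optimal for black-box gates. In random brickwork circuits with gates on $O(\log L)$ qubits and a fixed fraction of all qubits measured in every cycle, the overhead is polynomial. There the same operation decodes the measurement-induced code and certifies extensive entanglement without tomography. With larger, $U(1)$-symmetric block gates the overhead is subexponential.

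## I. Introduction

The trajectories of a monitored quantum circuit undergo a transition from volume-law to area-law entanglement as the measurement rate grows [1,2]. On the weakly monitored side they carry an error-correcting code of finite rate [3,4]. These properties belong to individual trajectories, and a record containing $M\sim pLT$ outcomes recurs with a probability $P$ that is exponentially small in $M$.

Several ways around this obstacle are known. One can correlate the data with a classical simulation [5–7], or use the structure of spacetime duals [8], trees [9] or Clifford gates [10]. Amplitude amplification of the whole record lowers the cost from $1/P$ to $1/\sqrt P$ [11], which is still exponential in $LT$. Mittal and Yan prepare trajectories in polynomial time when correlations cluster exponentially, and leave the volume-law regime open [12]. Under standard cryptographic assumptions, no method is efficient for every circuit [13]. Pöyhönen, Moghaddam, Ivaki and Ojanen proposed a steering protocol for $U(1)$ circuits with overhead $L^{5/2}/\epsilon$ [14]. They supported it by numerics on small chains and left its validity at large $L$ unproved.

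Here we show that the protocol of Ref. [14] does not reproduce the target fluctuations at large $L$, and we give a protocol that provably reproduces the whole target state. Its overhead is set by the information that later outcomes carry about the present state. Unlike $1/P$, this quantity is bounded on average by the Hilbert-space dimension at every depth. In the local block circuits of Sec. II C it is polynomial, although extensive entanglement survives and the gates can be Haar random.

## II. Exact trajectories from coherent steering

### A. Postselection and steering by resets

The *qubit circuit* of Ref. [14] is an open chain of even length $L$, started in the Néel state. It has $T$ brickwork layers of charge-conserving two-qubit gates, which we take to be Haar random in each charge sector. After every layer, each qubit is measured in the $Z$ basis with probability $p$. We write $\delta^2Z_A$ for the variance of the charge $Z_A=\sum_{x\le L/2}Z_x$ in the final state of a trajectory.

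Steering by resets reruns the circuit and flips each measured qubit that disagrees with a target record. It keeps the runs of zero total charge and uses their variance of $Z_A$ to estimate $\delta^2Z_A$. In App. A we prove the following.

**Proposition 1.** Fix $0<p<1$.

(a) The trajectory average of $\delta^2Z_A$ is at most $17(L/p)^{2/3}$.

(b) There is $c=c(p)>0$ such that the following holds for $T\ge2$ and large $L$, with probability at least $1-e^{-cL}$ over the circuit and the target. Either the charge filter accepts with probability below $e^{-cL}$, or the variance of the accepted runs is at least $cL$.

Ref. [14] subtracts a correction of at most polynomial size, multiplied by $1+\tanh[(p-p_c)L^{1/\nu}]$. At fixed $p<p_c$ this product tends to zero. In that range, whenever the protocol has polynomial overhead, it reports a volume law for a subextensive quantity. Part (a) is a crude bound, and field theory predicts at most logarithmic growth [15]. Neither part conflicts with the small-size data of Ref. [14].

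### B. Removing the cost of the record

Consider any circuit with $N$ steps, each a unitary $U_t$ followed by $Z$ measurements. Fix a record. Let $\Pi_t$ project the qubits measured at step $t$ onto their recorded values. It may also fix other qubits that have been idle since they were measured or initialized. Define

$$
K_{t,s}=\Pi_tU_t\cdots\Pi_{s+1}U_{s+1},\qquad P_t=\|K_{t,0}\psi_0\|^2,\qquad \psi_t=K_{t,0}\psi_0/\sqrt{P_t},
$$

with $K_{s,s}=1$. The target is $\psi_N$.

Choose gains $g_t>0$ and put $G_{t,s}=(g_t/g_s)K_{t,s}$ and $x_t=g_tK_{t,0}\psi_0$. Add a clock register with states $|0\rangle,\dots,|N\rangle$, and define the subspaces

$$
\mathcal E_t=\{\,|t-1\rangle v+|t\rangle G_{t,t-1}v:\ v\in\mathcal H\,\},\qquad 1\le t\le N. \tag{1}
$$

At the two ends set $\mathcal E_0=|0\rangle\otimes\operatorname{ran}\Pi_0$ and $\mathcal E_{N+1}=|N\rangle\otimes\mathcal H$. Here $\Pi_0=|\psi_0\rangle\langle\psi_0|$ unless stated otherwise.

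Let $\mathsf P_{\rm e}$ and $\mathsf P_{\rm o}$ project onto the sums of the even and the odd subspaces. The walk operator

$$
W=(2\mathsf P_{\rm e}-1)(2\mathsf P_{\rm o}-1)
$$

fixes the history state $h=\sum_t|t\rangle x_t$.

To reflect about $\mathcal E_t$, first apply $U_t$ if the clock reads $t-1$. Then, with $c=g_t/g_{t-1}$, act on the clock values $(t-1,t)$ with

$$
\frac1{1+c^2}\begin{pmatrix}1-c^2&2c\\2c&c^2-1\end{pmatrix}\ \text{on }\operatorname{ran}\Pi_t,
\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \text{on }\ker\Pi_t .
$$

Finally undo the controlled $U_t$. The gain enters only as a rotation angle, so compensating the norm lost in a projection costs nothing.

One application of $W$ uses each gate once forward and once backward, under control of the clock. The remaining operations have polynomial size and do not depend on the gates. We call the number $\mathcal R$ of applications of $W$ the *overhead*.

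Let $Y$ put a counter into a uniform superposition of $r=0,\dots,\mathcal R-1$, apply $W^r$, and undo the preparation of the counter. The block of $Y$ with the counter at zero is $C=\mathcal R^{-1}\sum_rW^r$. The protocol is as follows.

1. Run the monitored circuit once and store the record.
2. Measure estimates $\hat P_t$ that lie within a factor of 2 of $P_t$, with $\hat P_0=1$ (App. B).
3. Set $g_t^2=w_t/\hat P_t$, where $w_0=w_N=N$ and $w_t=1$ otherwise.
4. Apply $Y$ to $|0\rangle\psi_0$. Keep the system if the counter reads $0$ and the clock reads $N$.

The overhead is controlled by

$$
\Lambda_{s,t}=\frac{P_s}{P_t}\,\|K_{t,s}^\dagger\psi_t\|^2,\qquad \Lambda_*=\max_t\sum_{s=0}^t\Lambda_{s,t}. \tag{2}
$$

**Theorem 1.** Take any circuit, any record with $P_N>0$, a bound $\Lambda\ge\Lambda_*$ and $\epsilon\le1/2$. With $\mathcal R=\lceil31\sqrt{N\Lambda}/\epsilon\rceil$, step 4 succeeds with probability at least $1/200$ and returns $\psi_N$ within trace distance $\epsilon$.

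Step 2 is needed once per record. For failure probability $\delta$, it takes $O(N'\log(N'/\delta))$ runs of overhead $O(\sqrt{N\Lambda})$, where $N'=N+1+\log_2(1/P_N)$.

The probability of the record thus enters explicitly only through its logarithm. For records that occur in an experiment, $\Lambda_*$ obeys the following bounds (App. C).

**Theorem 2.** Draw the record from the Born rule. Each statement below holds with probability at least $1-\delta$.

(a) If the gates and projectors preserve a $D$-dimensional space containing $\psi_0$, then $\Lambda_*\le(N+1)D/\delta$.

(b) In the qubit circuit, with any $p$ and arbitrary gates, $\Lambda_*\le4(N+1)(2-p)^L/\delta$ with $N=O(LT)$. Hence

$$
\mathcal R=O\!\left(\frac{LT\,(2-p)^{L/2}}{\epsilon\sqrt\delta}\right). \tag{3}
$$

(c) Suppose each step is an independent Haar unitary on the zero-charge sector, followed by the measurement of one qubit. Then $\Lambda_*\le(N+1)^2/\delta$, so $\mathcal R=O(N^{3/2}/(\epsilon\sqrt\delta))$ for every $L$.

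Equation (3) holds in both phases and at the critical point. Since the output is the trajectory itself, it gives $\delta^2Z_A$, any correlation function, or the reference-qubit order parameter [4] at a further polynomial cost. Part (c) is the $U(1)$ version of a standard model of weak monitoring [16].

The square root of the dimension that results from part (a) cannot be improved (App. D).

**Proposition 2.** Suppose a protocol has black-box access to the unitary applied between measurements, including its inverse and controlled versions. Suppose that for every $U(1)$ circuit, given a Born-sampled record, it estimates $\delta^2Z_A$ within $1/3$ with probability $2/3$. Then it needs $\Omega(2^{L/2}L^{-1/4})$ queries.

This matches $\sqrt D$ for the zero-charge sector, where $D=\binom L{L/2}$.

### C. Scalable steering at a finite density of measurements

We now turn to *block circuits*, a variant of the model of Ref. [3]. The chain has an even number $n$ of blocks of $b$ qubits, so $L=nb$. In each of $T$ cycles, independent gates $V_j$ act on the blocks $(j,j+1)$, first for odd $j$ and then for even $j$. The first $k=pb$ qubits of every block are then measured, which leaves $u=b-k$ per block unmeasured.

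We order each cycle as a sweep,

$$
V_1,\ V_3,\ V_2,\ V_5,\ V_4,\ \dots,\ V_{n-1},\ V_{n-2}, \tag{4}
$$

and measure each block directly after its last gate in the cycle. The trajectory is unchanged, because only commuting operations have been reordered. In this order the number of unfixed qubits never exceeds $nu+3k$, whereas a layer-by-layer order would raise it to $L$ in every cycle.

We also allow the last $u_0\ge0$ qubits of each block to start in Bell pairs with a reference. The other qubits start in a basis state, and $\Pi_0$ fixes only these. In place of step 4 we apply

$$
J=Y^\dagger\,(2|0\rangle\langle0|_{\rm counter}-1)\,Y. \tag{5}
$$

This unitary satisfies $J^2=1$ and does not act on the reference. The counter starts at zero and is omitted from the notation.

**Theorem 3.** Draw the gates from a unitary 2-design, for example the Haar measure. Let $\epsilon\le1$ and assume $2^k,\,2^{u-u_0}\ge250\,nT/\epsilon^2$. There are explicit gains, independent of the gates, for which

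$$
\mathcal R=O\!\left(n\,T^{3/2}\,2^{3k/2}/\epsilon^2\right) \tag{6}
$$

gives

$$
\mathbb E\,\big|\langle N,\psi_N|J|0,\psi_0\rangle\big|^2\ge1-\epsilon^2. \tag{7}
$$

The average is over the gates and the Born-distributed record.

The proof is in App. E. For fixed $0<p<1$ and a fixed rate $u_0/b<1-p$, blocks of size $b=O(\log(LT/\epsilon))$ suffice. The overhead is then *polynomial in $L$, $T$ and $1/\epsilon$*, although each record has mean probability $2^{-pLT}$. No run is discarded, and no calibration is needed.

Since $J$ is its own inverse, it is also a decoder. One runs the monitored circuit once, sets the clock to $N$, applies the $J$ belonging to the observed record, and tests the Bell pairs. By data processing and the quantum Fano inequality, a mean fidelity $F$ certifies at least $(2F-1)nu_0-1$ bits of trajectory-averaged entanglement with the reference. A constant number of runs therefore certifies extensive entanglement.

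For $u_0>u$, the Schmidt rank after one cycle is at most $2^{nu}$, so every decoder has $F\le2^{-n(u_0-u)}$. The sharp coding transition at $p=1-u_0/b$ can thus be observed in polynomial time. Such a threshold is expected from Ref. [3]. What is new is an efficient decoder for non-Clifford gates.

Charge conservation weakens our bound, but the overhead remains subexponential (App. F).

**Theorem 4.** Let the block gates be Haar random in each charge sector, and start from the Néel state. Fix $0<p<1$ and let $b\ge c_p\log(LT/\epsilon)$, with $c_p$ a large enough constant. Then Eq. (7) can be achieved with

$$
\log\mathcal R=O\big(b+(L/b)\log(LT/\epsilon)\big).
$$

For polynomial $T$ and $1/\epsilon$, the choice $b\approx\sqrt{L\log L}$ gives $\mathcal R=e^{O(\sqrt{L\log L})}$.

## III. Discussion and outlook

Steering by resets approximates one observable of a $U(1)$ trajectory, with an error that grows with the system. Coherent steering prepares the trajectory itself, with a proved error bound and no symmetry requirement. It removes the exponential dependence on depth for every circuit, and all exponential costs for the circuits of Theorems 2(c) and 3.

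Several of the tools have a history. History states for products of nonunitary matrices appear in quantum algorithms for differential equations [17] and in space-bounded computation [18]. Lemma 1 is a form of the effective spectral gap argument of Ref. [19]. The idea that the largest bulge along a sweep sets the complexity of a tensor network is the python's lunch picture [20]. That construction amplifies nearly isometric segments one after another, whereas the segments of our circuits are not isometries. The spin model of Lemma 2 follows Ref. [21], and App. D uses the hybrid argument of Ref. [22]. Our contributions are the calibrated protocol, the Born-rule bounds on its cost, and the sweep that makes it efficient at finite measurement density.

There are three limitations. First, we do not obtain a polynomial overhead for the qubit circuit at its volume-to-area transition, and Proposition 2 does not exclude one for that particular ensemble. Second, measuring an extensive half-chain entropy from copies of $\psi_N$ remains exponentially costly in general. Third, the protocol needs long coherent runs with controlled and inverted gates, so it is suited to error-corrected hardware. It is open whether Theorem 3 has a subexponential counterpart for two-qubit gates at a fixed small measurement rate.

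## Appendix A: Charge fluctuations of the target and of the reset ensemble

Averaging over one gate sends a basis state to an equal mixture of itself and its swap. After the gate average, the record and a final $Z$ readout therefore follow a classical process. Spins $\sigma_x=\pm1$ are swapped with probability $1/2$ at each gate and are observed at independent locations.

*Part (a).* The variance $\delta^2Z_A$ is the smallest mean-square error with which a final readout of $Z_A$ can be predicted from the circuit and the record. Any predictor gives an upper bound.

Sum the outcomes observed in $A$ during the last $\tau$ layers, and divide by $p\tau$. Given the spin history, this predictor has variance at most $L/(2p\tau)$, and its mean is the time average of $Z_A$. Since $Z_A$ changes by at most 2 per layer, the mean-square error is at most $4\tau^2+L/(2p\tau)$. The choice $\tau=\lceil(L/p)^{1/3}\rceil$ gives the claim. If $T<\tau$, predicting the initial value gives an error of at most $4T^2$, which also suffices.

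*Part (b).* Call a last-layer gate inside one half of the chain *marked* if three conditions hold:

- both of its inputs were measured after layer $T-1$, with opposite target outcomes;
- its left output is measured and its right output is not;
- its hopping probability lies in $[1/4,3/4]$.

After the first layer, the classical configuration consists of $L/2$ independently oriented $\uparrow\downarrow$ pairs. Condition on the swaps in layers $2,\dots,T-1$. The inputs of each last-layer gate are then opposite with probability at least $1/2$, and each orientation affects at most two such gates. The remaining requirements hold independently, with probability $p^3(1-p)/2$. By McDiarmid's inequality, each half contains at least $n_1=\lfloor c_1L\rfloor$ marked gates, for some $c_1(p)>0$, except with exponentially small probability.

Fix such a circuit and target. In every steered run, the inputs of a marked gate are reset to the same basis state, and its left output is reset as well. The readout of its right output is therefore a coin with probability in $[1/4,3/4]$, independent of all other readouts.

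Form $n_1$ pairs of coins, with one coin from each half. The two coins of a pair are opposite with probability at least $3/8$. By Hoeffding's inequality, fewer than $n_1/4$ pairs are opposite with probability at most $e^{-n_1/32}$.

Now condition on the sum of each pair and on all other readouts. This fixes the total charge. The opposite pairs remain independent, each orientation has probability at least $1/10$, and so each such pair adds at least $9/25$ to the variance of $Z_A$. If the filter accepts with probability at least $2e^{-n_1/32}$, then at least half of the accepted runs have $n_1/4$ or more opposite pairs. By the law of total variance, the filtered variance is at least $9n_1/200$. ∎

## Appendix B: Properties of the steering walk

For $\gamma>0$ define

$$
e=\psi_0-\gamma\,\Pi_0\sum_tG_{t,0}^\dagger x_t,\qquad
\mu_s=\sum_{t\ge s}\|G_{t,s}^\dagger x_t\|,\qquad
\Delta=\|e\|+\frac{\gamma}{\mathcal R}\Big(\sum_{s=0}^N\mu_s^2\Big)^{1/2}. \tag{B1}
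$$

Lemma 1 below shows that $C|0\rangle\psi_0$ lies within $\Delta$ of $\gamma h$. We first use it to prove Theorem 1.

*Preparation.* Put $a_t=\|x_t\|$, so that $a_t^2=w_tP_t/\hat P_t$ and $\|h\|^2\le5N$. Choose $\gamma=a_0/\|h\|^2$. Since $G_{t,0}\psi_0=x_t/a_0$, this gives $e=0$.

Equation (2) gives $\|G_{t,s}^\dagger x_t\|=a_t^2\sqrt{\Lambda_{s,t}}/a_s$. By the Cauchy–Schwarz inequality,

$$
\gamma^2\sum_s\mu_s^2\le\gamma^2\|h\|^2\sum_{s\le t}\frac{a_t^2}{a_s^2}\Lambda_{s,t}\le1+2\|h\|^2\Lambda\le15N\Lambda. \tag{B2}
$$

Here we used $\gamma\|h\|\le1$ and $a_s^2\ge1/2$ for $s<N$. The term $s=t=N$ contributes the 1.

With the stated $\mathcal R$ we get $\Delta\le\epsilon/8$. The clock-$N$ component of $\gamma h$ is $\gamma a_N\psi_N$, and $\gamma a_N\ge1/(5\sqrt2)$. The success probability is therefore at least $(1/(5\sqrt2)-1/16)^2>1/200$. The trace distance is at most $\Delta/(\gamma a_N)\le\epsilon$.

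*Calibration.* Suppose valid estimates are known up to step $t-1$. Truncate the circuit at step $t$ and give the end points the weights $w_0=w_t=N$. Try a value $\hat P_t$ for which $\varrho=P_t/\hat P_t\le2$. Equation (B2) still holds, because it needs no lower bound on the last amplitude.

The amplitudes of the clock values $0$ and $t$ are $\gamma a_0\ge1/5$ and $\gamma a_0\sqrt\varrho$, each up to an error $\Delta$. Take $\Delta$ to be a small constant. Then $O(\log(N'/\delta))$ runs determine $\varrho$ within $0.05$, with failure probability $\delta/N'$.

Start from $\hat P_t=\hat P_{t-1}$, for which $\varrho\le2$ since $P_t\le P_{t-1}$. If the estimate of $\varrho$ is at least $0.55$, accept it, since then $1/2\le\varrho\le2$. Otherwise halve $\hat P_t$, which leaves $\varrho<1.2$, and repeat. Errors do not accumulate, because each step is compared directly with the clock value $0$. The total number of halvings is $\log_2(1/\hat P_N)\le1+\log_2(1/P_N)$, so there are at most $N'$ trials. ∎

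### Lemma 1

For any gains and any projector $\Pi_0$ with $\Pi_0\psi_0=\psi_0$,

$$
\|C|0\rangle\psi_0-\gamma h\|\le\Delta,\qquad
\|J|0\rangle\psi_0-(2\gamma h-|0\rangle\psi_0)\|\le2\Delta.
$$

*Proof.*—Write $\xi=|0\rangle\psi_0-\gamma h=\sum_t|t\rangle\xi_t$ and $z_s=\sum_{t\ge s}G_{t,s}^\dagger\xi_t$. Then $\Pi_0z_0=e$. Comparing clock components gives

$$
\xi-|0\rangle e=|0\rangle(1-\Pi_0)z_0+\sum_{t=1}^N\Big(|t\rangle z_t-|t-1\rangle G_{t,t-1}^\dagger z_t\Big).
$$

The $t$-th term of the sum is orthogonal to $\mathcal E_t$ and is supported on the same two clock values. Let $\beta$ be the sum of the odd terms. Then $\mathsf P_{\rm o}\beta=0$, while $\mathsf P_{\rm e}$ annihilates all the other terms on the right. The left side is fixed by $\mathsf P_{\rm e}$. Hence

$$
\xi-|0\rangle e=\mathsf P_{\rm e}\beta=\tfrac12(1-W)\beta .
$$

Since $C(1-W)=(1-W^{\mathcal R})/\mathcal R$, we obtain $\|C\xi\|\le\|e\|+\|\beta\|/\mathcal R$.

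For $t\ge1$ we have $\|z_t\|\le\gamma\mu_t$ and $\|G_{t,t-1}^\dagger z_t\|\le\gamma\mu_{t-1}$. Thus $\|\beta\|^2\le\gamma^2\sum_s\mu_s^2$ and $\|C\xi\|\le\Delta$. The first claim follows from $Ch=h$. The second follows from $Jh=h$ and $J\xi=-\xi+2Y^\dagger C\xi$. ∎

## Appendix C: The overhead for Born-sampled records

Fix $s$ and let $\Theta_t=(P_s/P_t)K_{t,s}K_{t,s}^\dagger$. Then

$$
1\le\Lambda_{s,t}=\langle\psi_t|\Theta_t|\psi_t\rangle\le\operatorname{Tr}\Theta_t .
$$

The lower bound holds because $\langle\psi_s|K_{t,s}^\dagger|\psi_t\rangle=\sqrt{P_t/P_s}$.

Put $\phi=U_{t+1}\psi_t$ and $\Theta'=U_{t+1}\Theta_tU_{t+1}^\dagger$. The projectors $\Pi^m$ for the outcomes of step $t+1$ are mutually orthogonal, and $\sum_m\Pi^m\phi=\phi$. Outcome $m$ has probability $q_m=\|\Pi^m\phi\|^2$ and gives $\Theta_{t+1}=\Pi^m\Theta'\Pi^m/q_m$. Conditional on the past and on $U_{t+1}$,

$$
\mathbb E\operatorname{Tr}\Theta_{t+1}\le\operatorname{Tr}\Theta_t,\qquad
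\mathbb E\,\Lambda_{s,t+1}=\sum_m\frac{\langle\phi|\Pi^m\Theta'\Pi^m|\phi\rangle}{q_m}=\operatorname{Tr}(\Theta'Q). \tag{C1}
$$

Here $Q$ projects onto the span of the vectors $\Pi^m\phi$. This span contains $\phi$, so $\Lambda_{s,t}$ is a submartingale in $t$, and so is $\sum_{s\le t}\Lambda_{s,t}$. By Doob's inequality, with probability at least $1-\delta$,

$$
\Lambda_*\le\delta^{-1}\sum_{s=0}^N\mathbb E\,\Lambda_{s,N}. \tag{C2}
$$

*Part (a).* Restrict all operators to the invariant space. Then $\mathbb E\Lambda_{s,N}\le\operatorname{Tr}\Theta_s=D$.

*Part (b).* Treat each gate with the measurements on its outputs as one step, and treat each idle boundary qubit likewise. Let $\Pi_t$ fix every qubit that it can. Suppose $f$ qubits outside step $s+1$ are fixed. Then, for given measurement locations,

$$
\mathbb E\Lambda_{s,N}\le\mathbb E\operatorname{Tr}\Theta_{s+1}\le2^{L-f}.
$$

At least $L-2$ qubits lie outside that step, and each is fixed independently with probability at least $p$. Averaging over the locations gives $\mathbb E\Lambda_{s,N}\le4(2-p)^{L-2}$.

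*Part (c).* Work in the zero-charge sector, of dimension $D$. Given $\phi$, the Haar average of $\Theta'$ is

$$
\Lambda_{s,t}|\phi\rangle\langle\phi|+\frac{\operatorname{Tr}\Theta_t-\Lambda_{s,t}}{D-1}\big(1-|\phi\rangle\langle\phi|\big).
$$

The projector $Q$ has rank at most two, $\mathbb E\operatorname{Tr}\Theta_t\le D$, and $\Lambda_{s,t}\ge1$. Equation (C1) therefore gives $\mathbb E\Lambda_{s,t+1}\le\mathbb E\Lambda_{s,t}+1$, and so $\mathbb E\Lambda_{s,N}\le N+1$.

Inserting these bounds into Eq. (C2) proves Theorem 2. ∎

With $M$ measured qubits, $P_N\ge\delta2^{-M}$ except with probability $\delta$. The number $N'$ in Theorem 1 is then at most $N+M+1+\log_2(1/\delta)$.

The quantity $\Lambda_{s,t}$ has a direct meaning. With $E=K_{t,s}^\dagger K_{t,s}$, it equals $\langle E^2\rangle/\langle E\rangle^2$ in the state $\psi_s$. The squared gradient of the probability $\langle E\rangle$ with respect to $\psi_s$ is $4(\langle E^2\rangle-\langle E\rangle^2)$. Hence $4(\mathbb E\Lambda_{s,t}-1)$ is the trace of the Fisher information that the outcomes of steps $s+1,\dots,t$ carry about $\psi_s$.

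## Appendix D: Note on optimality

Measure all qubits except the two next to the central cut. Let $X$ be the set of zero-charge strings on the measured qubits, with the Néel string removed. Then $|X|=\Theta(2^L/\sqrt L)$. For $f:X\to\{0,1\}$ define

$$
\phi_f=|X|^{-1/2}\sum_{x\in X}|x\rangle\chi_{f(x)},\qquad
\chi_0=|\!\uparrow\downarrow\rangle,\qquad
\chi_1=\frac{|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle}{\sqrt2}.
$$

The reflection $U_f=1-|\psi_0-\phi_f\rangle\langle\psi_0-\phi_f|$ conserves charge and maps the Néel state $\psi_0$ to $\phi_f$. The record $x$ is uniform on $X$, and its trajectory has $\delta^2Z_A=f(x)$.

Changing one value $f(x)$ moves $\phi_f$ by less than $|X|^{-1/2}$. It therefore moves $U_f$ by less than $3|X|^{-1/2}$ in operator norm. After $q$ queries, the two output distributions differ by at most $3q|X|^{-1/2}$ in total variation.

For uniformly random $f$, the protocol thus identifies $f(x)$ with probability at most $\frac12+\frac32q|X|^{-1/2}$. A success probability of $2/3$ requires $q\ge\sqrt{|X|}/9$. ∎

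## Appendix E: The overhead in block circuits

Each gate in the order (4) is one step, so $N=(n-1)T$. Call a block *open* if its latest gate has not been followed by a measurement. For $t\ge1$, let $\Pi_t$ fix the first $k$ qubits of every block that is not open.

Let $\Pi_s^-$ impose these constraints only on the blocks that are neither open after step $s$ nor touched by step $s+1$. At most three blocks are exempt. For $t>s$ this gives

$$
K_{t,s}=K_{t,s}\Pi_s^-,\qquad
\sum_{\text{outcomes of }s+1,\dots,t}K_{t,s}^\dagger K_{t,s}\le\Pi_s^-,\qquad
\operatorname{Tr}\Pi_s^-\le2^{nu+3k}. \tag{E1}
$$

A bar denotes the gate average at a fixed record. Thus $\bar P_t=2^{-M_t}$, where $M_t$ counts the measurements up to step $t$. Choose

$$
g_t^2=w_t/\bar P_t,\qquad w_0=w_N=9N/\epsilon^2,\qquad w_t=1\ \text{otherwise}.
$$

Put $y_t=K_{t,0}\psi_0/\sqrt{\bar P_t}$ and $\hat G_{t,s}=\sqrt{\bar P_s/\bar P_t}\,K_{t,s}$. For vectors that depend on the gates and the record, define the norm

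$$
\|y\|_*^2=\sum_{\rm records}\bar P_N\,\overline{\|y\|^2}.
$$

In particular $\|y_t\|_*\le1$.

For a given record, $P_N$ times the infidelity in Eq. (7) is the squared distance from $|N\rangle K_{N,0}\psi_0$ to the line through $J|0\rangle\psi_0$. The mean infidelity is therefore at most $\|J|0\rangle\psi_0-|N\rangle y_N\|_*^2$. We bound it in terms of

$$
v=\max_t\|\psi_0-\Pi_0\hat G_{t,0}^\dagger y_t\|_*^2,\qquad
\lambda=\max_{s\le t}\|\hat G_{t,s}^\dagger y_t\|_*^2 .
$$

Let $\Omega=\sum_tw_t$, $\gamma=\sqrt{w_0}/\Omega$ and $\theta=(N-1)/\Omega\le\epsilon^2/18$. Orthogonality of the clock states gives

$$
\|2\gamma h-|0\rangle\psi_0-|N\rangle y_N\|_*^2\le2\theta^2+2\theta(1-\theta)\le\epsilon^2/9.
$$

The quantities in Eq. (B1) become

$$
e=\sum_t\frac{w_t}{\Omega}\big(\psi_0-\Pi_0\hat G_{t,0}^\dagger y_t\big),\qquad
\mu_s=\sum_{t\ge s}\frac{w_t}{\sqrt{w_s}}\|\hat G_{t,s}^\dagger y_t\|.
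$$

Hence $\|e\|_*\le\sqrt v$ and $\|\mu_s\|_*\le\Omega\sqrt\lambda$. Lemma 1 now yields

$$
\|J|0\rangle\psi_0-|N\rangle y_N\|_*\le\frac\epsilon3+2\sqrt v+\frac{6\sqrt{N(N+1)\lambda}}{\epsilon\,\mathcal R}. \tag{E2}
$$

*Bound on $v$.* Apply Lemma 2(a) below with $\rho=2^{-nu_0}\Pi_0$, the initial state of the chain. Here $\operatorname{Tr}(\rho\bar E)=\bar P_t$ and $\operatorname{Tr}\bar E=2^{nu_0}\bar P_t$. For every record,

$$
\overline{\|\psi_0-E\psi_0/\bar P_t\|^2}=\overline{\operatorname{Tr}\rho E^2}\big/\bar P_t^2-1\le\epsilon^2/36 .
$$

*Bound on $\lambda$.* The terms with $s=t$ are at most 1. For $s<t$, let $\rho$ be the gate average of the unnormalized state of the chain after step $s$. It is diagonal and has trace $\bar P_s$. The later gates are independent of the earlier ones, so $\operatorname{Tr}(\rho\bar E)=\bar P_t$. Lemma 2(b) gives

$$
\overline{\|\hat G_{t,s}^\dagger y_t\|^2}=\frac{\bar P_s}{\bar P_t^2}\,\overline{\operatorname{Tr}\rho E^2}\le42\,T\,2^{-nu}\,\frac{\bar P_s}{\bar P_t}\operatorname{Tr}\bar E .
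$$

Multiply by $\bar P_N$ and sum over the records. The sum over the outcomes after step $t$ cancels $1/\bar P_t$, and Eq. (E1) bounds the sum of $\operatorname{Tr}\bar E$. The result is $\lambda\le42\,T\,2^{3k}$.

With $\mathcal R=\lceil18\sqrt{42\,N(N+1)\,T\,2^{3k}}/\epsilon^2\rceil$, the right side of Eq. (E2) is at most $\epsilon$. This proves Theorem 3. ∎

### Lemma 2

Assume the conditions of Theorem 3. Let $E=\Pi K_{t,s}^\dagger K_{t,s}\Pi$, and let $\rho\ge0$ be diagonal and supported in $\operatorname{ran}\Pi$. Then

$$
\overline{\operatorname{Tr}\rho E^2}\le\mathcal Z\,\operatorname{Tr}(\rho\bar E)\operatorname{Tr}\bar E
$$

in each of the following cases:

(a) $s=0$, $\Pi=\Pi_0$ and $\mathcal Z=2^{-nu_0}(1+\epsilon^2/36)$;

(b) $\Pi=\Pi_s^-$ and $\mathcal Z=42\,T\,2^{-nu}$.

*Proof.*—By linearity, take $\rho$ to be a basis state. Let $S$ swap two copies of the system, and write $K=K_{t,s}$. Then

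$$
\operatorname{Tr}\rho E^2=\operatorname{Tr}\big[S\,K^{\otimes2}(\rho\otimes\Pi)K^{\dagger\otimes2}\big].
$$

For a gate of dimension $d=4^b$,

$$
\overline{V^{\otimes2}XV^{\dagger\otimes2}}=\frac1{d^2-1}\sum_{\sigma,\tau\in\{1,S\}}(-1/d)^{[\sigma\ne\tau]}\operatorname{Tr}(X\sigma)\,\tau. \tag{E3}
$$

Each gate thus carries an input spin $\sigma$ and an output spin $\tau$. Join them by two parallel edges of dimension $2^b$, one for each block.

Each wire between two gates is also an edge, whose dimension $d_e$ is the rank of the projector on it. It contributes $d_e^2$ if its two spins agree, and $d_e$ if they differ. In the latter case we call the edge *frustrated*. The input legs attach to a terminal of spin $1$ and the output legs to a terminal of spin $S$. They too lose a factor $1/d_e$ when frustrated.

Dividing by the two first moments and taking absolute values bounds the ratio by

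$$
\zeta\sum_{\rm spins}\ \prod_{e\ \rm frustrated}d_e^{-1},\qquad \zeta=(1-d^{-2})^{-N}\le e^{nT2^{-b}}. \tag{E4}
$$

The graph has at most $4N+n\le5nT$ edges. It is the edge-disjoint union of $n$ worldlines, one per block, running between the two terminals. The terminal spins differ, so every worldline contains a frustrated edge.

*(a)* The input legs have dimension $2^{u_0}$, and all other edges have dimension at least $2^u$. The set $F$ of frustrated non-input edges determines all spins, starting from the output terminal. The configuration has weight at most $2^{-nu_0}2^{-(u-u_0)|F|}$. Therefore (E4) is at most

$$
\zeta\,2^{-nu_0}\big(1+2^{-(u-u_0)}\big)^{5nT}\le2^{-nu_0}e^{6\epsilon^2/250}\le2^{-nu_0}(1+\epsilon^2/36).
$$

*(b)* Every edge is either *narrow*, of dimension $2^u$, or *wide*, of dimension $2^{u+k}$. Let $F$ be the set of frustrated wide edges. Let $F'$ be the set of frustrated narrow edges on the first worldline, which has at most $T+1$ narrow edges.

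The gates of a complete cycle are connected to each other, and to the first worldline, by wide edges. By the order (4), an incomplete initial cycle has at most two clusters that are not connected in this way, and an incomplete final cycle adds at most one. Each pair $(F,F')$ thus arises from at most 8 configurations.

Since every worldline is frustrated, each of these configurations has weight at most

$$
2^{-k|F|}\,2^{-u(n-1)}\,2^{-u\max(1,|F'|)} .
$$

Because $T+1\le2^u$,

$$
\sum_{F'}2^{-u(\max(1,|F'|)-1)}\le1+2^u\big[(1+2^{-u})^{T+1}-1\big]\le2T+3 .
$$

Hence (E4) is at most $8\zeta(1+2^{-k})^{5nT}(2T+3)\,2^{-nu}\le42\,T\,2^{-nu}$. ∎

## Appendix F: Charge-conserving block gates

We take $u_0=0$ and first remove the charge sectors of small dimension.

*Charge windows.* Let $\kappa=4\ln(6N/\epsilon)$. A *window* on $\ell$ qubits is the projector onto charges with $|Z|\le\sqrt{\kappa\ell}$. Include in $\Pi_t$ a window on every block, and a second window on the last $u$ qubits of every block that is not open. The Néel state satisfies all of them. At most $4N$ of the windows follow a gate, and the others are redundant. The projector $\Pi_s^-$ keeps the constraints on all blocks untouched by step $s+1$, so Eq. (E1) still holds.

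In the original circuit, the average of a gate permutes its $2b$ spins uniformly at random. The outputs of the gates therefore keep their distribution if the initial $\uparrow\downarrow$ pairs are given independent random orientations. Given the permutations, the charge of $\ell$ specified qubits is then a sum of at most $\ell$ independent signs. By Hoeffding's inequality, each window is violated with probability at most $2e^{-\kappa/2}$.

Insert the windows one at a time, starting from the last. Consider the norm obtained by summing squares over the records and averaging over the gates. In this norm the unnormalized final state changes by at most $4N\sqrt2\,e^{-\kappa/4}\le\epsilon$.

Inside a window, a charge sector of $\ell\le b$ qubits has dimension

$$
\binom\ell q\ge\frac{2^{\ell H(q/\ell)}}{\ell+1}\ge2^{\ell-\kappa'},\qquad \kappa'=\kappa+\log_2(b+1).
$$

Here $H$ is the binary entropy, and we used $H(x)\ge4x(1-x)$.

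*Moments.* The first moments in Lemma 2 are now sums over histories of the wire charges. Their weights are nonnegative. A gate of charge $Q$ contributes $1/d_Q$ and a wire of charge $q$ contributes $d_q$, where $d_Q$ and $d_q$ are the sector dimensions.

The second moment is a sum over two such histories and over the spins. If the two charges at a gate agree, Eq. (E3) applies with $d=d_Q$. If they differ, only the terms with $\sigma=\tau$ occur, with weight $1/(d_Qd_{Q'})$. A wire contributes $d_qd_{q'}$ if it is not frustrated, and $\delta_{qq'}d_q$ if it is.

The windows on the outputs of a gate ensure $d_Q\ge4^{b-\kappa'}$. For each pair of histories, Eq. (E4) therefore holds with $b$ and $u$ replaced by $b-\kappa'$ and $u-\kappa'$, and with $k$ unchanged. In case (b), the two input legs of the first gate carry no window, which costs a further factor of at most $2^{2b}$.

*Overhead.* For $b\ge c_p\log(LT/\epsilon)$, both $2^k$ and $2^{u-\kappa'}$ exceed $250\,nT/\epsilon^2$. The argument of App. E applies to the windowed circuit, with $\bar P_t$ its gate-averaged probabilities. Records with $\bar P_N=0$ do not contribute. We obtain

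$$
v\le\epsilon^2/36,\qquad \lambda\le42\,T\,2^{5b+n\kappa'} .
$$

Equation (E2) and the window error then give a mean infidelity of at most $4\epsilon^2$ with respect to the original trajectory, with $\log\mathcal R=O(b+n\kappa')$. Replacing $\epsilon$ by $\epsilon/2$ proves Theorem 4.

The numbers $\bar P_t$ do not depend on the gates. They follow from a classical recursion over at most $(b+1)^n$ charge configurations, whose cost is within the same bound. ∎

## References

1. Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B **98**, 205136 (2018).
2. B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X **9**, 031009 (2019).
3. S. Choi, Y. Bao, X.-L. Qi, and E. Altman, Phys. Rev. Lett. **125**, 030505 (2020).
4. M. J. Gullans and D. A. Huse, Phys. Rev. X **10**, 041020 (2020); Phys. Rev. Lett. **125**, 070606 (2020).
5. Y. Li, Y. Zou, P. Glorioso, E. Altman, and M. P. A. Fisher, Phys. Rev. Lett. **130**, 220404 (2023).
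6. S. J. Garratt and E. Altman, PRX Quantum **5**, 030311 (2024).
7. M. McGinley, PRX Quantum **5**, 020347 (2024).
8. M. Ippoliti and V. Khemani, Phys. Rev. Lett. **126**, 060501 (2021).
9. X. Feng, J. Côté, S. Kourtis, and B. Skinner, arXiv:2502.01735.
10. B. Yoshida, arXiv:2109.08691.
11. H.-Y. Wang, arXiv:2504.00108.
12. S. Mittal and B. Yan, arXiv:2504.00210.
13. Z. Du, S. Cheng, Q. Zhao, X. Ma, and X. Yuan, arXiv:2606.27756.
14. K. Pöyhönen, A. G. Moghaddam, M. N. Ivaki, and T. Ojanen, arXiv:2406.19052.
15. F. Barratt, U. Agrawal, S. Gopalakrishnan, D. A. Huse, R. Vasseur, and A. C. Potter, Phys. Rev. Lett. **129**, 120604 (2022).
16. L. Fidkowski, J. Haah, and M. B. Hastings, Quantum **5**, 382 (2021).
17. D. W. Berry, J. Phys. A **47**, 105301 (2014).
18. B. Fefferman and Z. Remscrim, in *Proc. 53rd ACM STOC* (2021).
19. T. Lee, R. Mittal, B. W. Reichardt, R. Špalek, and M. Szegedy, in *Proc. 52nd IEEE FOCS* (2011).
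20. A. R. Brown, H. Gharibyan, G. Penington, and L. Susskind, J. High Energy Phys. 08 (2020) 121.
21. P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter, and Z. Yang, J. High Energy Phys. 11 (2016) 009.
22. C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).
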